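\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Alon-Boppana theorem \\ for powered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $r$-th power of a graph, two vertices are adjacent when their distance in the original graph is at most $r$. This paper gives a short proof of the Alon-Boppana theorem of Abbe and Ralli for powers of possibly irregular graphs. Their enumeration of closed walks is replaced by the observation that the intersection of two overlapping balls contains a third ball, followed by one use of the AM-GM inequality. The relative error in the resulting bound is at most $5r/\diam(G)$, uniformly in $r$ and in the graph $G$.
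\end{abstract}

\section{Introduction}

By the theorem of Alon and Boppana \cite{nilli}, a connected $d$-regular graph $G$ has
\begin{align}
\lambda_2(G)\ge (1-o(1))\,2\sqrt{d-1}
\end{align}
as its diameter tends to infinity. The powered graph $G^{(r)}$, which joins all pairs at distance at most $r$, was proposed by Abbe, Boix, Ralli and Sandon \cite{ABRS} as a way to make spectral algorithms robust to local irregularities. If $G$ has large degree $d$ and large girth, then $G^{(r)}$ has degree about $d^r$, and the classical bound puts its second eigenvalue above roughly $2d^{r/2}$. The main theorem of Abbe and Ralli \cite{AR}, which also appears in \cite{ABRS}, raises the factor $2$ to $r+1$ and does not require regularity. It reads
\begin{align}
\lambda_2(G^{(r)})\ge (1-o(1))\sum_{i=0}^r\sqrt{\delta^{(i)}\delta^{(r-i)}}\qquad\text{as } r/\diam(G)\to0, \label{eq_intro}
\end{align}
where $\delta^{(i)}$, defined in Section \ref{sec_notations}, plays the role of $(d-1)^i$.\\

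\noindent
{\bf Counting closed walks.} The only earlier argument for \eqref{eq_intro} that we know of is the one given in \cite{AR}. It fixes a system of canonical paths, encodes a family of tree-like closed walks of $G^{(r)}$ by sequences of moves, and shows that the encoding is injective. The sequences are then counted using interleaved Dyck words, Catalan asymptotics and an inequality for even multinomial sums, with separate computations for odd and even $r$. That count is estimated for long walks, with $r$ and the degrees held fixed. Being an even moment, it controls the second eigenvalue in absolute value.\\

\noindent
{\bf This paper.} We prove \eqref{eq_intro} without counting walks. Write $A^{(t)}$ for the adjacency matrix of $G^{(t)}$. Each entry of $A^{(t)}A^{(r)}$ is the size of an intersection of two balls, and placing a third ball inside the intersection gives the entrywise inequality
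\begin{align}
A^{(t)}A^{(r)}\ \ge\ \sum_{i=0}^r\delta^{(i)}A^{(t+r-2i)}\qquad (t\ge r). \label{eq_product}
\end{align}
We apply both sides to the Perron vector of a large ball. The terms $i$ and $r-i$ shift the radius $t$ by opposite amounts, so after averaging over $t$ the AM-GM inequality removes the unknown vector and leaves $\sqrt{\delta^{(i)}\delta^{(r-i)}}$. This bounds the second largest eigenvalue itself, with an explicit error that depends only on $r/\diam(G)$.\\

\noindent
{\bf Related ideas.} Bounding $\lambda_2$ through the top eigenvalues of two distant balls is the standard approach for $r=1$; see Nilli \cite{nilli}, Friedman \cite{friedman} and, for irregular graphs, Jiang \cite{jiang}. Our use of AM-GM is the familiar comparison of a nonnegative matrix $(m_{st})$ with its geometric symmetrization $(\sqrt{m_{st}m_{ts}})$, as in Schwenk \cite{schwenk}. Inequality \eqref{eq_product} is an analogue for arbitrary graphs of the Hecke relation $T_tT_r=\sum_{i=0}^r(d-1)^iT_{t+r-2i}$ on the $d$-regular tree (see \cite{serre}). Its $i$-th term corresponds to the move of type $i$ in \cite{AR}, which goes $r-i$ steps back and $i$ steps forward. No result from these papers is used in the proof.

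\section{Results}

\subsection{Notations}\label{sec_notations}

Throughout, $G=(V,E)$ is a finite connected graph with at least two vertices, possibly with loops, and $r$ is a positive integer. For an integer $t\ge0$, let $B_t(x)=\{v\in V:\dist(x,v)\le t\}$, where distances are always taken in $G$. The matrix $A^{(t)}$ has $(x,y)$ entry $1$ if $\dist(x,y)\le t$ and $0$ otherwise. In particular its diagonal entries are $1$, as in \cite{AR}. We write $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$ for the eigenvalues of a real symmetric matrix $M$, and $\lambda_2(G^{(r)})=\lambda_2(A^{(r)})$.

Following \cite{AR}, set
\begin{align}
\delta^{(i)}=\min_{(x,y)}\,\bigl|\{v\in V:\dist(x,v)=i,\ \dist(y,v)\ge i\}\bigr|,
\end{align}
the minimum being over ordered pairs of adjacent vertices. Thus $\delta^{(0)}=1$. Also set
\begin{align}
S=\sum_{i=0}^r\sqrt{\delta^{(i)}\delta^{(r-i)}},\qquad \hat d_r(G)=\Bigl(\frac{S}{r+1}\Bigr)^{2/r},
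\end{align}
so that $S=(r+1)\,\hat d_r(G)^{r/2}$.

We use two facts of linear algebra \cite{HJ}.
\begin{itemize}
\item (Perron-Frobenius) If $M$ is the adjacency matrix of a finite connected graph, loops allowed, then $\lambda_1(M)$ has an eigenvector with all entries positive.
\item (Interlacing) If $M'$ is a principal submatrix of order at least $2$ of a real symmetric matrix $M$, then $\lambda_2(M)\ge\lambda_2(M')$.
\end{itemize}

\subsection{Alon-Boppana for powered graphs}

We prove the bound in the following non-asymptotic form.

\begin{theorem}\label{thm_main}
For every $G$ and $r$ as above,
\begin{align}
\lambda_2(G^{(r)})\ \ge\ \Bigl(1-\frac{5r}{\diam(G)}\Bigr)\,(r+1)\,\hat d_r(G)^{r/2}.
\end{align}
\end{theorem}

Applying it to each graph of a sequence gives the main theorem of \cite{AR}, with $5\e$ as the error term $o_\e(1)$.

\begin{corollary}[{\cite[Theorem 2.1]{AR}}]
If the graphs $G_n$ have $\diam(G_n)\to\infty$ and $r_n=\e\cdot\diam(G_n)$ are positive integers, then
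\begin{align}
\lambda_2(G_n^{(r_n)})\ \ge\ (1-o_\e(1))\,(r_n+1)\,\hat d_{r_n}(G_n)^{r_n/2}.
\end{align}
\end{corollary}

\section{Open problems}

\begin{itemize}
\item The quantities $\delta^{(i)}$ are minima over the whole graph. For $r=1$, an average degree is enough, provided that it survives the deletion of any ball of a given large radius \cite{hoory,jiang}. Does Theorem \ref{thm_main} have a version in terms of average ball sizes?
\item For a simple $d$-regular graph we have $A^{(1)}=A+I$, with $A$ the usual adjacency matrix, so the classical theorem gives $1+2\sqrt{d-1}$ where $S=2\sqrt{d-1}$. Can the corresponding lower-order term $\sum_{i=0}^{r-1}\sqrt{\delta^{(i)}\delta^{(r-1-i)}}$ be added to $S$ in \eqref{eq_intro} for all $G$ and $r$?
\end{itemize}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm_main}}

There are two lemmas. The first is inequality \eqref{eq_product}.

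\begin{lemma}\label{lemma_product}
For every integer $t\ge r$, we have $A^{(t)}A^{(r)}\ge\sum_{i=0}^r\delta^{(i)}A^{(t+r-2i)}$ entrywise.
\end{lemma}

\begin{proof}
Let $z'$ be a neighbor of a vertex $z$, and let $m\ge1$. The ball $B_m(z)$ contains $B_{m-1}(z')$, and by the definition of $\delta^{(m)}$ it contains at least $\delta^{(m)}$ further vertices. By induction on $m$,
\begin{align}
|B_m(z)|\ge\delta^{(0)}+\dots+\delta^{(m)}\qquad\text{for all } z\in V,\ m\ge0. \label{eq_growth}
\end{align}

Now compare the $(x,y)$ entries. On the left we have $|B_t(x)\cap B_r(y)|$. On the right we have $0$ if $\dist(x,y)>t+r$, and otherwise $\delta^{(0)}+\dots+\delta^{(m)}$, where $m$ is the largest integer in $\{0,\dots,r\}$ with
\[
\dist(x,y)\le (t-m)+(r-m).
\]
In the second case, as $t-m$ and $r-m$ are nonnegative, a shortest path from $x$ to $y$ has a vertex $z$ with $\dist(x,z)\le t-m$ and $\dist(z,y)\le r-m$. Then $B_m(z)\subseteq B_t(x)\cap B_r(y)$, and \eqref{eq_growth} gives the claim.
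\end{proof}

The second lemma says that every large ball carries an eigenvalue of at least nearly $S$.

\begin{lemma}\label{lemma_ball}
Let $x\in V$, let $R\ge r$ be an integer, and put $N=R-r+1$. The largest eigenvalue $\rho$ of the principal submatrix of $A^{(r)}$ on $B_R(x)$ satisfies $\rho\ge(1-r/N)\,S$.
\end{lemma}

\begin{proof}
The ball $B_R(x)$ induces a connected subgraph of $G$, hence of $G^{(r)}$, so $\rho$ has a positive eigenvector $u$. Extend $u$ by zero to $V$, and for $t\ge0$ put
\[
U_t=(A^{(t)}u)(x)=\sum_{v\in B_t(x)}u(v)>0 .
\]
Let $J=\{r,\dots,R\}$, a set of $N$ consecutive integers. For $t\in J$ we have $A^{(r)}u=\rho u$ on $B_t(x)$. Since $u\ge0$, Lemma \ref{lemma_product} gives
\begin{align}
\rho\,U_t=(A^{(t)}A^{(r)}u)(x)\ \ge\ \sum_{i=0}^r\delta^{(i)}U_{t+r-2i}. \label{eq_recursion}
\end{align}
Let $P$ be the set of triples $(s,t,i)$ with $s,t\in J$, $0\le i\le r$ and $s-t=r-2i$. Divide \eqref{eq_recursion} by $U_t$, sum over $t\in J$, and keep only the terms indexed by $P$. Since $(s,t,i)\mapsto(t,s,r-i)$ is a bijection of $P$, the AM-GM inequality yields
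\[
N\rho\ \ge\ \sum_{P}\delta^{(i)}\frac{U_s}{U_t}
\ =\ \sum_{P}\frac12\Bigl(\delta^{(i)}\frac{U_s}{U_t}+\delta^{(r-i)}\frac{U_t}{U_s}\Bigr)
\ \ge\ \sum_{P}\sqrt{\delta^{(i)}\delta^{(r-i)}} .
\]
Each $i$ occurs in at least $N-|r-2i|\ge N-r$ triples of $P$, so the last sum is at least $(N-r)S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $D=\diam(G)$. Any $2\times2$ principal submatrix of $A^{(r)}$ is the identity or the all-ones matrix, so $\lambda_2(G^{(r)})\ge0$ by interlacing. We may therefore assume that $D>5r$.

Take $x,y$ at distance $D$, and let $R$ be the largest integer with $2R+r<D$. Then $N=R-r+1\ge(D-3r)/2>r$, and in particular $R\ge r$. The balls $B_R(x)$ and $B_R(y)$ are at distance greater than $r$, so the principal submatrix of $A^{(r)}$ on their union is block diagonal. By Lemma \ref{lemma_ball}, each of the two blocks has an eigenvalue of at least $(1-r/N)S$. Interlacing now gives
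\[
\lambda_2(G^{(r)})\ \ge\ \Bigl(1-\frac rN\Bigr)S\ \ge\ \frac{D-5r}{D-3r}\,S\ \ge\ \Bigl(1-\frac{5r}{D}\Bigr)S. \qedhere
\]
\end{proof}

\begin{remark}
The proof uses only that the numbers $\delta^{(i)}$ are nonnegative and satisfy \eqref{eq_growth}. Hence Theorem \ref{thm_main} remains true with $\delta^{(i)}$ replaced by $b_i-b_{i-1}$, where $b_i=\min_z|B_i(z)|$ and $b_{-1}=0$. The argument for \eqref{eq_growth} shows that $b_i-b_{i-1}\ge\delta^{(i)}$, so this replacement can only increase $S$. It also gives a positive bound for graphs with a leaf and diameter greater than $5r$, for which $\hat d_r(G)=0$.
\end{remark}

\end{document}
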